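\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\BO}{\mathit{BO}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\begin{document}

\title[Escaping continua and the rate of escape]{Unbounded escaping continua and\\ the rate of escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every fast escaping point of a transcendental entire function, or of a quasiregular map of transcendental type, lies in an unbounded closed connected subset of the escaping set. We show that no other escaping point need have this property.

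In each dimension $d\ge2$ we construct a quasiregular map of $\R^d$ for which the unbounded closed connected subsets of the escaping set are exactly the levels of the fast escaping set. For entire functions we prove that this behaviour is generic, and that the only further such subset of the Julia set is the Julia set itself. Thus, for a generic entire function, the uniform version of Eremenko's conjecture fails at every escaping point that is not fast escaping.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function or, more generally, a quasiregular self-map of $\R^d$ of transcendental type. Work on the \emph{escaping set}
\[ I(f)=\{x : f^n(x)\to\infty\} \]
has largely been driven by two questions: how quickly do its points escape, and can they be joined to infinity within $I(f)$? See \cite{BR} for a survey. Eremenko \cite{E} conjectured that, for entire functions, all components of $I(f)$ are unbounded. This was disproved by Mart\'i-Pete, Rempe and Waterman \cite{MRW}. A stronger, \emph{uniform} version asks that each escaping point lie in an unbounded connected set on which $f^n\to\infty$ uniformly; see \cite{MRW2}.

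The main general result linking the two questions concerns the fast escaping set, introduced in \cite{BH}. Write $M(r)=\max_{|x|=r}|f(x)|$, let $M^n$ be the $n$th iterate of $M$, and fix $R_0$ such that $M(r)>r$ for $r\ge R_0$. For $R\ge R_0$ and integers $L\ge0$, the sets
\[ A_R^{-L}(f)=\{x : |f^{n+L}(x)|\ge M^n(R) \mbox{ for all } n\ge0\} \]
are called \emph{levels}, and their union is the \emph{fast escaping set} $A(f)$. We abbreviate $A_R^{0}(f)$ to $A_R(f)$. The levels are closed, the iterates tend to infinity uniformly on each of them, and of any two levels one contains the other. Rippon and Stallard \cite{RS05,RSFast} proved that all their components are unbounded; for the quasiregular case see \cite{BDF}. The uniform version of Eremenko's conjecture therefore holds at every point of $A(f)$.

There are always many other escaping points. Indeed, the Julia set $J(f)$ contains points that escape as slowly as we please, by Rippon and Stallard \cite{RSSlow} for entire functions and by Nicks \cite{N} for quasiregular maps. For entire functions of finite order with bounded singular set, all these points are joined to infinity by curves that escape uniformly \cite{RRRS}. Without the assumption of finite order there may be no such curves \cite{RRRS}, and there may be escaping points at which the uniform version fails \cite{Rempe}. These examples, like that of \cite{MRW}, leave open the possibility that every $f$ has \emph{some} slowly escaping points that are joined to infinity by uniformly escaping sets.

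Our first result rules this out in every dimension, and does so by giving a complete list of the sets in question. By an \emph{unbounded continuum} we mean an unbounded, closed and connected subset of $\R^d$.

\begin{thm}\label{thm1}
For every $d\ge2$ there is a quasiregular map $f\colon\R^d\to\R^d$ of transcendental type such that the unbounded continua contained in $I(f)$ are precisely the levels of $A(f)$.
\end{thm}

Among entire functions this behaviour turns out to be typical. Give the space $\mathcal{H}$ of entire functions the topology of locally uniform convergence. A property holds for a \emph{generic} entire function if it holds on a countable intersection of dense open subsets of $\mathcal{H}$. By Baire's theorem, such an intersection is dense.

\begin{thm}\label{thm2}
A generic entire function $f$ is transcendental and satisfies $I(f)\subset J(f)$. Moreover, the unbounded continua contained in $J(f)$ are precisely the levels of $A(f)$ and $J(f)$ itself.
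\end{thm}

For these maps, then, the rate of escape can be read off from the topology. Recall that a continuum is \emph{indecomposable} if it is not a union of two proper subcontinua, and that the \emph{composant} of a point is the union of the proper subcontinua containing it. A connected plane set is a \emph{spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\C$.

\begin{cor}\label{cor3}
Let $f$ be as in Theorem~\ref{thm1} or Theorem~\ref{thm2}.
\begin{itemize}
\item[(a)] A point lies in an unbounded connected set on which $f^n\to\infty$ uniformly if and only if it belongs to $A(f)$.
\item[(b)] No curve in $I(f)$ tends to infinity.
\item[(c)] If $f$ is as in Theorem~\ref{thm2}, then no curve in $J(f)$ tends to infinity and no level is a spider's web. The set $J(f)\cup\{\infty\}$ is an indecomposable continuum, in which the composant of $\infty$ is $A(f)\cup\{\infty\}$. Every homeomorphism of $J(f)$ onto itself preserves $A(f)$.
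\end{itemize}
\end{cor}

Both theorems are deduced from a criterion proved in Section~\ref{sect2}. Its main hypothesis forces any two escaping unbounded continua to be nested, and Nicks's theorem on asymptotic rates of escape \cite[Theorem~2]{N} then helps to identify them as levels. To verify the hypothesis, we start from a map of polynomial type and alter it near infinity, so that certain `walls' consist of points with bounded orbit. The preimages of the walls leave only routes to infinity that pass through a prescribed ball.

For entire functions the walls are spirals and are produced by Runge's theorem. The idea of using approximation to send separating curves into an attracting basin is taken from \cite{MRW}, and dynamical constructions by approximation go back to \cite{EL}. In space we use instead a quasiregular version of $(1+z/N)^N-1$, built from the power maps of Mayer \cite{Mayer}. The difficulty there is to make the routes arbitrarily complicated while keeping the dilatation bounded. Other constructions from power maps of increasing degree appear in \cite{BFN,DS}.

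\begin{remarks}
\mbox{}
\begin{itemize}[leftmargin=*]
\item It is essential that the sets considered are closed, or escape uniformly. In Theorem~\ref{thm2} the set $A(f)$ is connected and dense in $J(f)$, so $I(f)$ is connected and Eremenko's original conjecture holds for $f$. However, every unbounded connected subset of $I(f)$ that is not contained in $A(f)$ is dense in $J(f)$. We do not know whether, for every $f$, some unbounded component of $I(f)$ contains a point outside $A(f)$.
\item Theorem~\ref{thm2} and Corollary~\ref{cor3}(c) contradict \cite[Theorem~1.3]{RS19}, which states that $A_R(f)$ has uncountably many components for a dense set of $R$ unless it is a spider's web. The argument there depends on the assertion that two distinct `Eremenko points' can lie in one component of $A_R(f)$ only if this set is a spider's web. For our functions $A_R(f)$ has just one component. No result of \cite{RS19} is used below.
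\end{itemize}
\end{remarks}

\section{Preliminary results}\label{sect2}

We refer to \cite{Rickman} for the definition and basic properties of quasiregular maps. Non-constant quasiregular maps are open and discrete, and so satisfy the maximum principle. Their branch sets, together with the images and preimages of these, have topological dimension at most $d-2$, and a closed set of this dimension cannot disconnect a domain. A quasiregular self-map of $\R^d$ has \emph{polynomial type} if it tends to infinity at infinity, in which case it has finite degree, and \emph{transcendental type} otherwise. In the latter case all but finitely many points have infinitely many preimages, by Rickman's theorem.

We write $\ol{A}(r,s)=\{x:r\le|x|\le s\}$, and $\BO(f)$ for the set of points with bounded orbit.

\subsection{Levels}
Let $f$ be of transcendental type. The function $M$ is continuous and strictly increasing, so
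\begin{equation}\label{down}
|f(x)|\ge M(r) \quad\mbox{implies}\quad |x|\ge r.
\end{equation}
Hence $A_R^{-L}(f)=A_{M(R)}^{-L-1}(f)$. Any two levels can thus be written with the same $L$, which is why they are nested.

\begin{lem}\label{lem:rate}
For all large $r$, the set $A_r(f)$ meets $\ol{A}(r,4r)$.
\end{lem}

\begin{proof}
By \cite[Theorem~2]{N}, for all large $r$ there is $w\in\ol{A}(r,4r)$ such that $|f^n(w)|/M^n(2r)\to1$. Since $M(2s)/M(s)\to\infty$ as $s\to\infty$ by \cite[Lemma~3.3]{B}, we may assume that $M^n(2r)\ge2M^n(r)$ for all $n$. So $|f^n(w)|\ge M^n(r)$ for all large $n$, and hence for all $n$ by \eqref{down}.
\end{proof}

In particular, the levels are non-empty. The next lemma is known \cite{BDF,RSFast}, and we include the short proof.

\begin{lem}\label{lem:levels}
If $\Lambda$ is a level, then $\Lambda\cup\{\infty\}$ is a continuum and all components of $\Lambda$ are unbounded.
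\end{lem}

\begin{proof}
By \eqref{down}, the level $A_R^{-L}(f)$ is the intersection of the decreasing closed sets $E_n=\{|f^{n+L}|\ge M^n(R)\}$. A bounded component of $E_n$ would have a bounded neighbourhood whose boundary misses $E_n$, contrary to the maximum principle. So each $E_n\cup\{\infty\}$ is a continuum, and hence so is their intersection. The second claim follows from the boundary bumping theorem.
\end{proof}

\subsection{A criterion}
Let $\mathcal{B}$ be the countable family of open balls with rational centre and radius. For $\Delta\in\mathcal{B}$, let $\Delta'$ be the \emph{closed} ball with the same centre and half the radius.

\begin{defn}
A compact set $\Sigma$ is a \emph{barrier} for $\Delta_1,\Delta_2\in\mathcal{B}$ if there is $j\in\{1,2\}$ such that every path from $\Delta_1'\cup\Delta_2'$ to $\infty$ meets $\Sigma\cup\ol{\Delta_j}$.

A map $f$ \emph{stretches $\Delta\in\mathcal{B}$ at scale $k$} if there are $n\ge k$ and $r\ge k$ such that
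\begin{equation}\label{stretch}
f^n(\Delta')\subset B(0,r) \quad\mbox{and}\quad f^n(\Delta)\supset\ol{A}(r,4r).
\end{equation}
\end{defn}

\begin{lem}\label{lem:criterion}
Let $f$ be quasiregular of transcendental type and put $X=\ol{I(f)}$. Suppose that, whenever $\Delta_1,\Delta_2\in\mathcal{B}$ and both $\Delta_1'$ and $\Delta_2'$ meet $X$,
\begin{itemize}
\item[(i)] there is a barrier for $\Delta_1,\Delta_2$ that is disjoint from $X$;
\item[(ii)] $f$ stretches $\Delta_1$ at every scale.
\end{itemize}
Then every level is an unbounded continuum, and every unbounded continuum in $X$ either is a level or contains $A(f)$.
\end{lem}

\begin{proof}
We first claim that any two continua $Y_1,Y_2\subset X\cup\{\infty\}$ that contain $\infty$ are nested. If not, take $y_1\in Y_1\setminus Y_2$ and $y_2\in Y_2\setminus Y_1$. Choose $\Delta_1,\Delta_2\in\mathcal{B}$ with $y_i\in\Delta_i'$ and $\ol{\Delta_1}\cap Y_2=\ol{\Delta_2}\cap Y_1=\emptyset$. Let $\Sigma$ be given by (i), with $j=1$, say. Then $Y_2$ misses the compact set $\Sigma\cup\ol{\Delta_1}$, so $y_2$ lies in the unbounded component of the complement of this set. This component contains a path from $y_2$ to $\infty$, which is a contradiction.

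By the claim and Lemma~\ref{lem:levels}, a level has only one component.

Next we show that
\begin{equation}\label{dense}
A_R^{-L}(f)=\ol{\textstyle\bigcup_{R'>R}A_{R'}^{-L}(f)}.
\end{equation}
Take $x\in A_R^{-L}(f)$ and an arbitrarily small $\Delta\in\mathcal{B}$ with $x\in\Delta'$. By (ii) we have \eqref{stretch} with $n\ge L$ and $r$ large. Then $M^{n-L}(R)\le|f^n(x)|<r$, so $M^{n-L}(R')\le r$ for some $R'>R$. Lemma~\ref{lem:rate} gives $y\in\Delta$ with $f^n(y)\in A_r(f)$, and then $y\in A_{R'}^{-L}(f)$ by \eqref{down}. This proves \eqref{dense}.

Finally, let $Y\subset X$ be an unbounded continuum that does not contain $A(f)$. Then $Y$ fails to contain some level $A_R^{-L}(f)$, and so is contained in it, by the claim. With $L$ fixed, let $R$ be the largest value for which $Y\subset A_R^{-L}(f)$; this exists because $M$ is continuous and $Y\ne\emptyset$. For $R'>R$ the claim gives $A_{R'}^{-L}(f)\subset Y$. Therefore $Y=A_R^{-L}(f)$ by \eqref{dense}.
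\end{proof}

\subsection{Green's functions}
Call a quasiregular map $F$ of polynomial type \emph{standard} if some neighbourhood of infinity has co-ordinates $(t,\theta)\in(t_*,\infty)\times\Sph$, with $t_*>0$ and $t=\log|x|+O(1)$, in which
\[ F(t,\theta)=(bt,g(\theta)). \]
Here $b>1$, and every non-empty open subset of $\Sph$ is required to be mapped onto $\Sph$ by some iterate of $g$. By B\"ottcher's theorem, complex polynomials of degree at least two are standard.

The co-ordinate $t$ extends to a continuous function $G=G_F\ge0$ on $\R^d$ that satisfies $G\circ F=bG$ and vanishes exactly on $\BO(F)$. Since $F$ is open, $G$ is an open map on $\{G>0\}$. After increasing $t_*$, we may assume that the co-ordinate neighbourhood is $\{G>t_*\}$.

\begin{lem}\label{lem:green}
Let $F$ be standard.
\begin{itemize}
\item[(a)] If neither of $\Delta_1,\Delta_2\in\mathcal{B}$ is contained in $\BO(F)$, then, for some $j\in\{1,2\}$,
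\[ \max_{\Delta_1'\cup\Delta_2'}G<\sup_{\Delta_j}G. \]
\item[(b)] If $E$ is compact, $U$ is open and $\max_EG<\sup_UG$, then there are arbitrarily large $n$ and $r$ with $F^n(E)\subset B(0,r)$ and $F^n(U)\supset\ol{A}(r,4r)$.
\end{itemize}
In particular, if $\Delta\in\mathcal{B}$ is not contained in $\BO(F)$, then $F$ stretches $\Delta$ at every scale.
\end{lem}

\begin{proof}
For (a), choose $j$ so that the maximum is attained in $\Delta_j'$. If the maximum is positive, use the openness of $G$; otherwise use the hypothesis.

For (b), some $F^m(U)$ contains a set $[b^m\tau_1,b^m\tau_2]\times\Omega$, where $\Omega\subset\Sph$ is non-empty and open and $\max_EG<\tau_1<\tau_2$. Hence $F^n(U)\supset\{b^n\tau_1\le G\le b^n\tau_2\}$ for all large $n$, and we take $r=\exp(b^n(\tau_1+\tau_2)/2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\subsection{Power maps}\label{sect:power}
Let $e=(0,\ldots,0,1)\in\R^d$. On the cube $[-1,1]^{d-1}$ put
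\[ h(y)=\frac{(y,\phi(y))}{|(y,\phi(y))|}, \qquad \phi(y)=\min\{1,\,2-2\|y\|_\infty\}. \]
This is a bi-Lipschitz map onto the upper hemisphere. Extend it to a Lipschitz map $h\colon\R^{d-1}\to\Sph$ by reflecting in the hyperplanes $\{y_i=\mbox{odd integer}\}$ and in the equator. The following facts are standard; see \cite[\S I.3.3]{Rickman} and \cite{Mayer}.

The map $h$ is $4\Z^{d-1}$-periodic. It is a covering over $\Sph\setminus\mathcal{S}$, where $\mathcal{S}$ is the image of the $(d-3)$-dimensional faces of the cube (and is empty if $d=2$). The deck transformations act transitively on fibres and have the form $y\mapsto Sy+w$, where $S$ is a \emph{sign matrix}, that is, diagonal with entries $\pm1$. The Zorich map $Z(y,x_d)=\exp(x_d)h(y)$ is quasiregular.

For odd $N\in\N$, the equation $g_N(h(y))=h(Ny)$ defines a map $g_N$ of $\Sph$ of degree $N^{d-1}$. We have $g_M\circ g_N=g_{MN}$, $g_N(\mathcal{S})\subset\mathcal{S}$ and $g_N(-e)=-e$. The maps
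\[ P_N(r\theta)=r^Ng_N(\theta) \quad\mbox{and}\quad r\theta\mapsto r^{2N}g_N(\theta) \]
lift under $Z$ to linear maps of bounded dilatation. They are therefore $K_0$-quasiregular, with $K_0$ depending only on $d$. Note that $P_N(Z(x/N))=Z(x)$.

Near the origin $Z$ is smooth, with $Z(0)=e$ and $DZ(0)=\mathrm{id}$. Let $\chi(x)=\min\{1,\max\{0,2-|x|\}\}$, and fix $\delta\in(0,\frac12)$ so small that
\[ \zeta(x)=x+\chi(x/4)e+\chi(x/\delta)(Z(x)-e-x) \]
differs from the identity by a $\frac12$-Lipschitz map. Then $\zeta$ is a $2$-bi-Lipschitz homeomorphism of $\R^d$, and
\begin{equation}\label{zeta}
\zeta=Z \mbox{ on } B(0,\delta), \qquad \zeta(-e)=0, \qquad \zeta(x)=x \mbox{ for } |x|\ge8.
\end{equation}

Let $\mathcal{L}$ be the union of the segments joining adjacent points of $2\Z^{d-1}$. Each segment is mapped by $h$ onto half of a great circle, with ends $\pm e$, that misses $\mathcal{S}$. Fix $\varepsilon\in(0,\frac12)$ with $2\varepsilon<\operatorname{dist}(h(\mathcal{L}),\mathcal{S})$. Caps of radius $\varepsilon$ centred on $h(\mathcal{L})$ are then evenly covered by $h$, with sheets of uniformly bounded diameter. Both $\delta$ and $\varepsilon$ depend only on $d$.

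We shall use one fact from tame geometry; see \cite{vdDM}. The globally subanalytic sets form an o-minimal structure, which contains the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. Call its sets and maps \emph{definable}. Connected definable sets are path-connected. By Hardt's triviality theorem, if $u\colon U\to\R$ is continuous and definable, then there is a finite set such that, over each interval $I$ avoiding it, $u^{-1}(I)$ is homeomorphic to the product of $I$ with any one fibre. The maps $g_N$, $P_N$ and $\zeta$ are definable.

\begin{defn}
A quasiregular map $F\colon\R^d\to\R^d$ is \emph{admissible} if
\begin{itemize}
\item[(F1)] $F(r\theta)=cr^{2a}g_a(\theta)$ for all large $r$, where $c>0$ and $a\ge3$ is odd;
\item[(F2)] $F$ is definable;
\item[(F3)] there is a finite set $V\subset\BO(F)$ such that $F^{-1}(U)$ is connected for every domain $U\supset V$.
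\end{itemize}
\end{defn}

An admissible map is standard, with $b=2a$, $t=\log|x|+(\log c)/(2a-1)$ and $\theta=x/|x|$. Thus the radial expansion is twice the angular expansion, a feature that will be crucial below.

\subsection{A path whose lifts all meet a given ball}

\begin{lem}\label{lem:path}
Let $F$ be admissible and let $\Delta$ be an open ball that meets $\{\tau_1<G<\tau_2\}$, where $0<\tau_1<\tau_2$. Then there exist $m\in\N$, a sphere $\{|x|=r_0\}=\{G=t_0\}$ with $t_0>b^m\tau_1>t_*$, a polygonal path $\alpha\colon[0,1]\to\R^{d-1}$ and $\eta_0>0$ with the following property. If $\omega$ is a path, $\varphi$ maps its parameter interval continuously onto $[0,1]$, and
\begin{equation}\label{follow}
|F^m(\omega(u))-r_0h(\alpha(\varphi(u)))|<\eta_0 \quad\mbox{for all } u,
\end{equation}
then $\omega$ meets $\Delta$.
\end{lem}

\begin{proof}
Choose $m$ with $b^m\tau_1>t_*$. The set $\{G<b^m\tau_2\}$ is a ball, and all its iterated preimages contain $\BO(F)$. So $\{G<\tau_2\}$ is connected, by $m$ applications of (F3). The set $\{G>\tau_1\}$ is also connected, as $G$ has no positive local maximum. These two open sets cover $\R^d$, so their intersection is connected, by the Mayer--Vietoris sequence.

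Let $T$ be the image of the branch set of $F^m$ and put $U=\R^d\setminus F^{-m}(T)$. Then $U$ is open, dense and definable, and $F^m\colon U\to\R^d\setminus T$ is a finite covering. The argument above applies to any subinterval $I$ of $(\tau_1,\tau_2)$, and shows that $U\cap G^{-1}(I)$ is connected. Choose an open interval $I\subset G(\Delta\cap U)\cap(\tau_1,\tau_2)$ such that the definable function $|F^m|$ on $U$ is trivial over the corresponding interval of radii. It follows that $U\cap\{G=\tau\}$ is path-connected for $\tau\in I$. Fix such a $\tau$, put $t_0=b^m\tau$, and take $x_0\in\Delta\cap U$ with $G(x_0)=\tau$.

Given any point of the fibre $F^{-m}(F^m(x_0))$, there is now a loop in $\{G=t_0\}\setminus T$, based at $F^m(x_0)$, whose lift from that point ends at $x_0$. Treat the points of the fibre in turn, each time appending a loop that takes the current endpoint of the relevant lift to $x_0$. This yields a loop $\beta\colon[0,1]\to\{G=t_0\}\setminus T$, all of whose lifts pass through $x_0$.

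For small $\eta_0$, the covering is trivial over the simply connected set $\{(s,y):s\in[0,1],\ |y-\beta(s)|<2\eta_0\}$. That is, the preimages of $y$ are given by finitely many continuous functions $\sigma_i(s,y)$. For each $i$ there is $s_i$ with $\sigma_i(s_i,\beta(s_i))=x_0$. Decrease $\eta_0$ so that $\sigma_i(s_i,y)\in\Delta$ whenever $|y-\beta(s_i)|<2\eta_0$.

Since $\mathcal{S}$ has codimension two in $\Sph$, we can perturb $\beta/r_0$ off $\mathcal{S}$ and lift it under $h$. This gives a polygonal path $\alpha$ with $|r_0h\circ\alpha-\beta|<\eta_0$. If \eqref{follow} holds, then $\omega(u)=\sigma_i(\varphi(u),F^m(\omega(u)))$ for some fixed $i$, and so $\omega(u)\in\Delta$ when $\varphi(u)=s_i$.
\end{proof}

\subsection{Constructing a barrier}

\begin{lem}\label{lem:step}
There is $K_1$, depending only on $d$, with the following property. Let $F$ be admissible, let $\rho>0$, and suppose that neither of $\Delta_1,\Delta_2\in\mathcal{B}$ is contained in $\BO(F)$. Then there is a $K_1$-quasiregular map $H$ of $\R^d$, equal to the identity on $B(0,\rho)$, such that $\tilde F=H\circ F$ is admissible and has larger degree than $F$, and the interior of $\BO(\tilde F)$ contains a barrier for $\Delta_1,\Delta_2$.
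\end{lem}

\begin{proof}
By Lemma~\ref{lem:green}(a), we can choose $j$ and $\tau_1$ with
\[ \max_{\Delta_1'\cup\Delta_2'}G<\tau_1<\tau_2:=\sup_{\Delta_j}G. \]
Apply Lemma~\ref{lem:path} with $\Delta=\Delta_j$. Fix $\eta\in(0,t_0)$ so small that
\begin{equation}\label{eta}
r_0\bigl(\exp\eta-1+\operatorname{Lip}(h)\eta\bigr)<\eta_0/2.
\end{equation}
Let $w_1,\ldots,w_p$ be an $\eta$-dense subset of $[0,4]^{d-1}$. Choose a polygonal loop $\gamma\colon[0,1]\to\R^{d-1}$, based at $0$, that contains as a subpath each of the paths $S(\alpha-w_i)$, where $S$ is a sign matrix and $1\le i\le p$.

From now on $n$ is a large integer and $C$ denotes constants independent of $n$. Put
\[ \nu=a^n, \qquad T_0=b^nt_0, \qquad T_1=b^n(t_0+\eta). \]
Then $T_1-T_0=2^n\nu\eta$ and $T_1\le2T_0$.

\emph{Step 1: a twist of bounded dilatation.}
Take points of $2\Z^{d-1}$ nearest to $\nu\gamma(i/\nu)$, for $0\le i\le\nu$, and join consecutive points by shortest paths in $\mathcal{L}$. This gives a loop $\Gamma\colon[0,1]\to\mathcal{L}$, based at $0$, with
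\begin{equation}\label{Gamma}
|\Gamma-\nu\gamma|\le C.
\end{equation}
We parametrise it so that $h\circ\Gamma$ has piecewise constant speed at most $C\nu$. By rotating along the great circles that make up $h\circ\Gamma$, we obtain a path $O_t\in SO(d)$, for $T_0\le t\le T_1$, that starts at the identity and satisfies
\[ O_te=h(\Gamma(s)) \quad\mbox{when } t=T_0+(T_1-T_0)s. \]
Its speed is at most $C\nu/(T_1-T_0)=C2^{-n}/\eta$, which is less than $1$ for large $n$. Since $O_{T_1}e=e$, we can return to the identity during $[T_1,T_1+1]$ along a geodesic of rotations fixing $e$, with speed at most $\pi$. For all other $t$, let $O_t$ be the identity.

Fix an analytic path $\mu_\lambda$, $0\le\lambda\le1$, of M\"obius maps of $\Sph$, depending only on $d$, such that $\mu_0$ is the identity and $\mu_1$ maps $\{|\theta-e|\ge\varepsilon\}$ into $\{\theta_d\le-\frac12\}$. Let $\lambda(t)$ equal $1$ on $[T_0,bT_0]$, vanish outside $[T_0-1,bT_0+1]$ and be linear in between. In the co-ordinates $(t,\theta)$, define
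\[ \Psi(t,\theta)=\bigl(t,\ \mu_{\lambda(t)}(O_t^{-1}\theta)\bigr). \]
Extended by the identity, $\Psi$ is a definable homeomorphism of $\R^d$. It is bi-Lipschitz in these conformal cylindrical co-ordinates, with a constant depending only on $d$, so its dilatation is bounded in terms of $d$. Our wall is the set
\[ W=\{(t,\theta): T_0\le t\le bT_0,\ |\theta-O_te|\ge\varepsilon\}. \]
For $y\in W$, the last co-ordinate of $\Psi(y)$ is at most $-|y|/2$.

\emph{Step 2: the map $H$.}
Let $R$ be the radius at which $t=\frac34T_0$. Choose an odd integer $N\ge3$ such that $W\subset B(0,\delta NR)$, and define
\[ H(y)=R\,\zeta^{-1}\Bigl(P_N\Bigl(\zeta\Bigl(\frac{\Psi(y)}{NR}\Bigr)\Bigr)\Bigr). \]
This map is definable and $K_1$-quasiregular, where $K_1$ depends only on $d$. By \eqref{zeta},
\begin{equation}\label{Hmid}
H(y)=R\,\zeta^{-1}\bigl(Z(\Psi(y)/R)\bigr) \quad\mbox{for } |y|<\delta NR.
\end{equation}
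In particular, $H$ is the identity on $B(0,\delta R)$. For large $n$, this ball contains $B(0,\rho)\cup\{G\le T_0/3\}$, and so $\BO(F)\subset\BO(\tilde F)$. Near infinity we have $H(y)=RP_N(y/(NR))$. Thus $\tilde F=H\circ F$ satisfies (F1), with $aN$ in place of $a$, and also (F2).

\emph{Step 3: the wall is trapped.}
Fix $\kappa\in(0,\frac12)$, depending only on $a$, such that $|g_a(x/|x|)+e|<1$ for $x\in B(-e,\kappa)$. Let $D=B(-Re,\kappa R)$. On $F(D)$ we have $t=\frac34bT_0+O(1)$, which lies in $[T_1,bT_0]$ for large $n$. For these $t$ we have $O_te=e$, while $|\theta-e|>1$ on $F(D)$. Hence $F(D)\subset W$.

On the other hand, if $y\in W$, then $|y|\ge R\exp(T_0/4)$, and so
\[ |Z(\Psi(y)/R)|\le\exp\bigl(-\tfrac12\exp(T_0/4)\bigr). \]
Since $\zeta^{-1}(0)=-e$, it follows from \eqref{Hmid} that $H(W)\subset D$ for large $n$. Therefore $\tilde F(D)\subset D$, and so $D\subset\BO(\tilde F)$.

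We can now verify (F3) for $\tilde F$, with the set $V\cup\{-Re\}$. The map $P_N$ is proper and open and $P_N^{-1}(0)=\{0\}$, so any domain containing $0$ has connected preimage under $P_N$. Thus, if a domain $U$ contains $V\cup\{-Re\}$, then $H^{-1}(U)$ is a domain. It contains $V$, which $H$ fixes pointwise, and so $F^{-1}(H^{-1}(U))$ is connected.

Define the compact set
\[ \Sigma=\{x: t_0\le G(F^m(x))\le t_0+\eta,\ F^{m+n}(x)\in W\}. \]
If $x\in\Sigma$ and $i<m+n$, then $G(F^i(x))\le T_1/b\le T_0/3$, so $H$ fixes $F^i(x)$. Hence $\tilde F^{m+n}(x)=H(F^{m+n}(x))\in D$. As $D$ is open, $\Sigma$ lies in the interior of $\BO(\tilde F)$.

\emph{Step 4: $\Sigma$ is a barrier.}
Consider a path from $\Delta_1'\cup\Delta_2'$ to $\infty$ that misses $\Sigma$. It begins where $G\circ F^m<t_0$, so it has a subpath $\omega$ for which
\[ F^m(\omega(u))=(t_0+\eta s(u),\ \theta(u)) \]
in our co-ordinates, where $s$ is continuous and onto $[0,1]$. Then
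\[ F^{m+n}(\omega(u))=\bigl(T_0+(T_1-T_0)s(u),\ g_\nu(\theta(u))\bigr). \]
This point is not in $W$, which means that $|g_\nu(\theta(u))-h(\Gamma(s(u)))|<\varepsilon$.

By the choice of $\varepsilon$, the path $g_\nu\circ\theta$ misses $\mathcal{S}$ and has a lift under $h$ that stays within distance $C$ of $\Gamma\circ s$. The path $\theta$ also misses $\mathcal{S}$, so $\theta=h\circ y$ for some path $y$. Now $\nu y$ is another lift of $g_\nu\circ\theta$, and the two lifts differ by a deck transformation. Using \eqref{Gamma}, we find a sign matrix $S$ and $w\in\R^{d-1}$ such that
\[ |y(u)-S\gamma(s(u))-w|\le C/\nu \quad\mbox{for all } u. \]

Choose $w_i$ within $\eta$ of $w$ modulo $4\Z^{d-1}$. There is an interval $I\subset[0,1]$ on which $S\gamma+w_i$ traces out $\alpha$. Restrict $\omega$ to a parameter interval that $s$ maps onto $I$. On this interval $S\gamma(s(u))+w_i=\alpha(\varphi(u))$, with $\varphi$ continuous and onto $[0,1]$. By \eqref{eta} and the periodicity of $h$,
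\[ |F^m(\omega(u))-r_0h(\alpha(\varphi(u)))|<\eta_0/2+C/\nu, \]
where $C$ depends on neither $n$ nor the path. So \eqref{follow} holds when $n$ is large, and $\omega$ meets $\Delta_j$.
\end{proof}

\subsection{Completion of the proof}
Take a sequence of pairs from $\mathcal{B}$ in which every pair occurs infinitely often. We define admissible maps $F_k$, starting from $F_1(r\theta)=r^6g_3(\theta)$, for which $V=\{0\}$.

Given $F_k$, choose $\rho_k>k$, larger than all earlier such radii, so that $U_k=F_k^{-1}(B(0,\rho_k))$ satisfies
\[ B(0,k)\cup\BO(F_k)\subset U_k\subset B(0,\rho_k) \]
and $F_k$ is given by the formula in (F1) outside $U_k$. Let $(\Delta_1,\Delta_2)$ be the $k$th pair. If one of these balls lies in $\BO(F_k)$, put $F_{k+1}=F_k$. Otherwise, $F_k$ stretches $\Delta_1$ at scale $k$, by Lemma~\ref{lem:green}. In this case we increase $\rho_k$ so that $U_k$ contains the finitely many iterates of $\Delta_1$ involved, and we let $F_{k+1}=H\circ F_k$ be given by Lemma~\ref{lem:step} with $\rho=\rho_k$.

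In both cases $F_{k+1}=F_k$ on $U_k$, and $U_k\subset U_{k+1}$. So we can define $f\colon\R^d\to\R^d$ by setting $f=F_k$ on $U_k$. Note that $\BO(F_k)\subset\BO(f)$. Outside $U_k$, the dilatation of $F_{k+1}$ is at most $K_0K_1$. By induction, every $F_k$ is $K_0K_1$-quasiregular, and hence so is $f$. The second case occurs infinitely often, since each $\BO(F_k)$ is bounded. Thus the degree of $f$ on $U_k$ tends to infinity, and $f$ has transcendental type.

Suppose that $\Delta_1'$ and $\Delta_2'$ both meet $\ol{I(f)}$. Then neither $\Delta_1$ nor $\Delta_2$ lies in $\BO(f)$, so the second case applies whenever this pair occurs. It follows that $f$ stretches $\Delta_1$ at every scale, and that there is a barrier for $\Delta_1,\Delta_2$ in the interior of $\BO(f)$. Hence Lemma~\ref{lem:criterion} applies.

It remains to check that no closed subset of $I(f)$ contains $A(f)$. Take $y_0\in A(f)$ and $k$ with $|y_0|<\rho_k$, and choose points $y_n$ with $F_k(y_{n+1})=y_n$. For $n\ge1$ these points lie in $U_k$, so they form a backward orbit under $f$ and belong to $A(f)$. Since $G_{F_k}(y_n)\to0$, they accumulate at a point of $\BO(F_k)$, which does not escape. This proves Theorem~\ref{thm1}. \qed

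\section{Proof of Theorem~\ref{thm2}}

For $f\in\mathcal{H}$, let $\Omega(f)$ be the union of the basins of the attracting cycles of $f$ in $\C$. Two conditions will be used repeatedly: that a given compact set lies in $\Omega(f)$, and that it lies in $f^n(U)$, where $U$ is open and $f$ is non-constant. Both are open conditions on $f$, the second by Hurwitz's theorem.

Let $\mathcal{P}$ be the set of polynomials of degree at least two with no indifferent cycle. This set is dense in $\mathcal{H}$. To see this, fix a degree $q\ge2$ and let $\lambda_i$ be the multipliers of the fixed points of $P^n$, listed with multiplicity. Then $\prod_{i,j}(1-\lambda_i\ol{\lambda_j})$ is a real-analytic function of the coefficients of $P$ that is non-zero for $P(z)=z^q$, and Baire's theorem applies. For $P\in\mathcal{P}$, the interior of $\BO(P)$ equals $\Omega(P)$, by Sullivan's theorem and the classification of periodic Fatou components \cite{Milnor}.

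\subsection{Trapping spirals}
Let $P$ be a polynomial of degree $q\ge2$. Let $\psi$ be its inverse B\"ottcher map, so that $P(\psi(w))=\psi(w^q)$ for $\log|w|>t_*$. Given a \emph{slope} $\kappa\in\R$, write
\[ [s,\theta]=\psi\bigl(\exp((1+i\kappa)s+2\pi i\theta)\bigr), \qquad s>t_*,\ \theta\in\R/\Z. \]
Then $G([s,\theta])=s$ and $P([s,\theta])=[qs,q\theta]$. The spirals with different \emph{angles} $\theta$ are disjoint.

\begin{lem}\label{lem:trap}
Let $\Theta$ be a finite set of irrational angles, let $t_*<s_1\le s_2$, and put $\Xi=\{[s,\theta]:s_1\le s\le s_2,\ \theta\in\Theta\}$. If $m\ge0$, then every neighbourhood of $P$ contains some $Q\in\mathcal{P}$ such that $P^{-m}(\Xi)\subset\Omega(Q)$.
\end{lem}

\begin{proof}
We may assume that $\Theta\ne\emptyset$. Take $T>s_2$ so large that any entire function close enough to $P$ on $\{G\le T\}$ lies in the given neighbourhood.

Call two angles equivalent if their forward orbits under multiplication by $q$ meet. In each class that meets $\Theta$, choose one angle lying on the forward orbit of every member of $\Theta$ in that class. For $\theta\in\Theta$, the chosen angle is $q^{k(\theta)}\theta$, where $k(\theta)$ is unique because $\theta$ is irrational. By going far enough along the orbits we ensure that $q^{k(\theta)}s_1>T$. Let $\Xi_\theta$ be the part of $\Xi$ with angle $\theta$, and put
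\[ X_0=\{G\le T\}\cup\bigcup_{\theta\in\Theta}\ \bigcup_{0\le i<k(\theta)}P^i(\Xi_\theta), \qquad X_1=\bigcup_{\theta\in\Theta}P^{k(\theta)}(\Xi_\theta). \]
None of the arcs listed in $X_0$ has a chosen angle, so $X_0\cap X_1=\emptyset$. The union $X_0\cup X_1$ consists of a closed Jordan domain and finitely many compact arcs on disjoint spirals, and so has connected complement.

Fix $z_0\in X_1$. By Runge's theorem, there are polynomials $Q_l$ that converge uniformly to $P$ on a neighbourhood of $X_0$, and to the constant $z_0$ on a neighbourhood $U$ of $X_1$. For large $l$, the polynomial $Q_l$ has an attracting fixed point near $z_0$ whose basin contains $U$. The $P$-orbit of each point of $P^{-m}(\Xi)$ stays in $X_0$ until it enters $X_1$. By compactness, $P^{-m}(\Xi)\subset\Omega(Q_l)$ for large $l$. This is an open condition, so we can perturb $Q_l$ into $\mathcal{P}$.
\end{proof}

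\subsection{Barriers are dense}

\begin{lem}\label{lem:dense}
Let $\Delta_1,\Delta_2\in\mathcal{B}$. The set of $f\in\mathcal{H}$ such that $\Omega(f)$ contains $\Delta_1'$, or $\Delta_2'$, or a barrier for $\Delta_1,\Delta_2$, is open and dense.
\end{lem}

\begin{proof}
The set is clearly open. Let $\mathcal{N}\subset\mathcal{H}$ be non-empty and open. We may assume that, for all $P\in\mathcal{N}\cap\mathcal{P}$, neither $\Delta_1$ nor $\Delta_2$ lies in $\BO(P)$, since otherwise $\Omega(P)$ contains $\Delta_1'$ or $\Delta_2'$. We perturb twice: first to join the two discs, and then to surround them.

\emph{Step 1.} We find $Q\in\mathcal{N}\cap\mathcal{P}$, $j\in\{1,2\}$ and a continuum $E\supset\Delta_1'\cup\Delta_2'$ such that
\begin{equation}\label{joined}
\max_EG_Q<\sup_{\Delta_j}G_Q.
\end{equation}
Take $P\in\mathcal{N}\cap\mathcal{P}$, of degree $q$. By Lemma~\ref{lem:green}, there are $j$ and $\tau>0$ such that $E_0=\{G_P\le\tau\}$ contains $\Delta_1'\cup\Delta_2'$, and there are $n$ and $r$ such that
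\begin{equation}\label{cover}
P^n(E_0)\subset B(0,r) \quad\mbox{and}\quad P^n(\Delta_j)\supset\ol{A}(r,4r).
\end{equation}

Choose $m$ with $q^m\tau>t_*$. For all but countably many slopes $\kappa$, the critical values of $P^m$ in $\{G_P>q^m\tau\}$ have irrational angles. Fix such a slope. Then these critical values lie in a set $\Xi$ as in Lemma~\ref{lem:trap}, with $s_1=q^m\tau$. The set $\{G_P\le q^m\tau\}\cup\Xi$ is a continuum with connected complement that contains all the finite critical values of $P^m$. Over its complement in the Riemann sphere, $P^m$ branches only at $\infty$, so the preimage of this complement is a simply connected domain. Therefore $E=E_0\cup P^{-m}(\Xi)$ is a continuum.

By Lemma~\ref{lem:trap}, there is $Q\in\mathcal{N}\cap\mathcal{P}$ such that $G_Q=0$ on $P^{-m}(\Xi)$ and \eqref{cover} holds with $Q$ in place of $P$. If $\max_EG_Q=0$, then \eqref{joined} holds because $\Delta_j\not\subset\BO(Q)$. Otherwise the maximum principle gives
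\[ (\deg Q)^n\max_EG_Q\le\max_{|w|\le r}G_Q<\max_{|w|=4r}G_Q\le(\deg Q)^n\sup_{\Delta_j}G_Q. \]

\emph{Step 2.} Now let $G$, $\psi$, $t_*$ and $q$ refer to $Q$. By \eqref{joined}, we can choose $\tau$ and $m$ so that
\[ \max_EG<\tau<\sup_{\Delta_j}G, \qquad s_1:=q^m\tau>t_*, \]
and the curve $\{G=s_1\}$ contains no critical value of $Q^m$. Let $D$ be the component of $\{G<\tau\}$ that contains $E$. Then $D$ is a Jordan domain, and $Q^m$ maps $\partial D$ onto $\{G=s_1\}$ as a covering, of degree $p$ say. The disc $\Delta_j$ meets both $D$ and its complement, so there is a point $z_0\in\Delta_j\cap\partial D$. Write $Q^m(z_0)=\psi(\exp(s_1+2\pi i\theta_0))$.

For small $\eta>0$, the annulus $\{s_1\le G\le s_1+\eta\}$ is covered $p$ times by a closed annulus that has $\partial D$ as one boundary curve and misses $E$. Consider the spiral
\[ u\mapsto\psi\bigl(\exp(s_1+\eta u+2\pi i(\theta_0+pu))\bigr), \qquad 0\le u\le1, \]
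followed by the arc of the external ray that leads back to $Q^m(z_0)$. This loop winds $p$ times around the annulus. Its lift from $z_0$ is therefore closed and is homotopic to $\partial D$ in $\C\setminus E$, so every path from $E$ to $\infty$ meets it. For small $\eta$, the lift of the arc of the ray lies in $\Delta_j$. Thus the lift $\Sigma$ of the spiral is a barrier for $\Delta_1,\Delta_2$.

The spiral has slope $2\pi p/\eta$ and angle $\theta_0-ps_1/\eta$, and we choose $\eta$ so that this angle is irrational. Lemma~\ref{lem:trap} now gives $f\in\mathcal{N}$ with $\Sigma\subset\Omega(f)$.
\end{proof}

\subsection{Completion of the proof}
For $\Delta\in\mathcal{B}$ and $k\in\N$, each of the following conditions also defines a dense open subset of $\mathcal{H}$.
\begin{enumerate}
\item Either $\Delta'\subset\Omega(f)$ or $f$ stretches $\Delta$ at scale $k$.
\item $\Delta$ meets $\Omega(f)$.
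\item $f$ is not a polynomial of degree at most $k$.
\end{enumerate}
Indeed, (1) holds throughout $\mathcal{P}$, by Lemma~\ref{lem:green}. If $P\in\mathcal{P}$ does not satisfy (2), then $\Delta\not\subset\BO(P)$. Some iterate of $\Delta$ then contains a point $[s,\theta]$ with $\theta$ irrational, and Lemma~\ref{lem:trap} applies. The claim for (3) is clear.

A generic $f$ satisfies all these conditions and lies in all the sets of Lemma~\ref{lem:dense}. Such an $f$ is transcendental. The set $\Omega(f)$ is a dense union of Fatou components, so it is the whole Fatou set, and hence $I(f)\subset J(f)$. Since $J(f)=\partial I(f)=\partial A(f)$ by \cite{E} and \cite{BH}, we obtain
\[ \ol{I(f)}=\ol{A(f)}=J(f)=\C\setminus\Omega(f). \]
The hypotheses of Lemma~\ref{lem:criterion} are therefore satisfied. So the levels are unbounded continua, and any other unbounded continuum in $J(f)$ contains $A(f)$ and thus equals $J(f)$. Finally, $J(f)$ is itself connected, being the closure of a nested union of connected sets. This proves Theorem~\ref{thm2}. \qed

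\section{Proof of Corollary~\ref{cor3}}

In both theorems, the unbounded continua in $I(f)$ are exactly the levels. If $f^n\to\infty$ uniformly on an unbounded connected set, then the closure of this set is an unbounded continuum in $I(f)$. This proves (a).

We claim next that no level $\Lambda=A_R^{-L}(f)$ contains unbounded continua $Y_n$ such that each $\Lambda\setminus Y_n$ is bounded and $\operatorname{dist}(0,Y_n)\to\infty$. Suppose otherwise, and let $R'>R$. Each $Y_n$ is a level and, for large $n$, it does not contain $A_{R'}^{-L}(f)$, so it is contained in that level. Hence $\Lambda\setminus A_{R'}^{-L}(f)$ is bounded for all $R'>R$. However, the infinite set $A_{M(R)}(f)$ contains a point $w$ with infinitely many preimages under $f^{L+1}$. These form an unbounded set, which lies in $\Lambda\setminus A_{R'}^{-L}(f)$ as soon as $M(R')>|w|$. This proves the claim.

A curve tending to infinity contains a simple such curve. If this lay in $I(f)$, or in $J(f)$ in the case of Theorem~\ref{thm2}, then all its sufficiently distant tails would be levels, contrary to the claim. Similarly, if a level $\Lambda$ were a spider's web, with domains $D_n$, then the sets $Y_n=\Lambda\setminus D_n$ would contradict the claim; they are connected because $\Lambda$ and $\partial D_n$ are. This proves (b) and the first part of (c).

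Now let $f$ be as in Theorem~\ref{thm2} and let $Y$ be a proper subcontinuum of $J(f)\cup\{\infty\}$ that contains $\infty$. By the boundary bumping theorem, each component of $Y\setminus\{\infty\}$ is unbounded, and so is a level. Hence the composant of $\infty$ is $A(f)\cup\{\infty\}$. If $J(f)\cup\{\infty\}=Y\cup Y'$ with $Y'$ closed, then $Y'$ contains all the periodic points in $J(f)$. These are dense in $J(f)$, so $Y'$ is not a proper subset, which proves indecomposability. Lastly, a homeomorphism of $J(f)$ onto itself permutes the non-compact, closed, connected proper subsets. These are the levels, and so it preserves their union $A(f)$. \qed

\end{document}
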